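\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newcommand{\broken}{\dashrightarrow}
\newcommand{\iso}{\simeq}
\newcommand{\sI}{\mathcal I}
\newcommand{\Oh}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\fie}{\varphi}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\Q}}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\qW}{q_F}
\DeclareMathOperator{\qQ}{q_\Q}

\numberwithin{equation}{subsection}
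\swapnumbers
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mthm}[equation]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[$\Q$-Fano $3$-folds of index 2]{On $\Q$-Fano $3$-folds of index 2\\
and varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{$\Q$-Fano $3$-folds}
We work over $\C$. By a {\em $\Q$-Fano $3$-fold} we mean a terminal
$\Q$-factorial projective $3$-fold $X$ such that $-K_X$ is ample and
$\Cl X\otimes\Q\iso\Q$. Its {\em Fano index} $\qW(X)$ is the greatest
integer dividing $K_X$ in $\Cl X$. Its {\em $\Q$-Fano index} $\qQ(X)$ is
the greatest integer dividing $K_X$ in $\Cl X$ modulo torsion.

\subsection{Background facts}
Apart from textbook material (Kawamata--Viehweg vanishing and the basic
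properties of discrepancies and terminal singularities \cite{KM}, and
intersection theory on surfaces), we use two theorems.

\begin{thm}[Kawamata]\label{th!Ka}
Let $P\in X$ be a $3$-fold terminal point of index $r>1$.
\begin{enumerate}
\item[(i)] If $D$ is a $\Q$-Cartier Weil divisor, then $rD$ is Cartier at
$P$ \cite[Lemma~5.1]{Ka88}.
\item[(ii)] Some exceptional divisor with centre $P$ has discrepancy
$1/r$ \cite{Ka93}.
\end{enumerate}
\end{thm}

\begin{thm}[del Pezzo, Bertini; see \cite{EH}]\label{th!min}
An irreducible variety $V\subset\PP^n$ not contained in a hyperplane has
$\deg V\ge\codim V+1$. If equality holds and $\codim V\ge2$, then $V$ is
a rational normal scroll, the Veronese surface, or a cone over one of
these. In particular, its ideal is then generated by the $2\times2$
minors of a matrix of linear forms.
\end{thm}

\subsection{Main result}
We give a short proof of the following theorem.

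\begin{mthm}[Prokhorov and Reid \cite{PR}]\label{th!m}
Suppose that $X$ is a $\Q$-Fano $3$-fold, that $\qQ(X)=\qW(X)=2$, and
that $K_X$ is not Cartier. Write $-K_X\sim2A$ with $A$ a Weil divisor.

Then $\dim|A|\le4$. In the case of equality, $X$ is isomorphic to a
member $X_\Ga$ of the irreducible family described in \ref{ss!MEx}.
\end{mthm}

\subsection{Strategy of proof}
We study the rational map $\fie$ given by $|A|$. Section~\ref{s!meth}
turns the hypotheses into two statements: every member of $|A|$ is prime,
and a certain adjoint linear system is empty. In Section~\ref{s!pf1} we
deduce that $\fie$ is birational onto a $3$-fold of minimal degree that
lies on no quadric of rank $\le4$. This $3$-fold must be the smooth
quadric $Q\subset\PP^4$, which gives the bound. In Section~\ref{s!pf2},
the ramification formula shows that $\fie$ contracts a single divisor,
onto a curve $\Ga\subset Q$. We identify $\Ga$ and recover $X$ from it.

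\subsection{The Main Example}\label{ss!MEx}
Let $Q\subset\PP^4$ be the quadric $x_0x_4=x_1x_3-x_2^2$. Its tangent
hyperplane section $E_0=Q\cap(x_4=0)$ is a cone with vertex
$P_0=(1,0,0,0,0)$. We identify $E_0$ with $\PP(1,1,2)$ by
$(x_0,x_1,x_2,x_3)=(v,u_1^2,u_1u_2,u_2^2)$. The irreducible quintic
curves $\Ga\subset E_0$ with a triple point at $P_0$ are given by
\begin{equation}\label{eq!ga}
\ga:=v\,\al_3(u_1,u_2)+\be_5(u_1,u_2)=0,
\end{equation}
where $\al_3$ and $\be_5$ are coprime forms of degrees $3$ and $5$. These
equations are parametrized by an open subset of $\C^{10}$. Write
$\sI_\Ga^{[k]}\subset\Oh_Q$ for the ideal of functions of multiplicity
$\ge k$ along $\Ga$, and set
\begin{equation}\label{eq!XGa}
X_\Ga:=\Proj\bigoplus_{k\ge0}H^0\bigl(Q,\sI_\Ga^{[2k]}(5k)\bigr).
\end{equation}

This is the family of \cite[1.5 and 6.3]{PR}, where one takes the
symbolic blowup $X_1=\Proj_Q\bigoplus\sI_\Ga^{[k]}$ and contracts the
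transform of $E_0$ by the system of quintics double along $\Ga$. For
completeness, Section~\ref{s!ex} verifies that construction and shows
that every $X_\Ga$ attains the bound. The proof that $\dim|A|\le4$, with
equality only for the $X_\Ga$, is independent of that section.

\subsection{Discussion}
The proof in \cite{PR}, the only earlier one that we know, runs a
Sarkisov link from $X$ by the method of Alexeev \cite{Al}. It then goes
through the possible outputs, using the structure of $\Q$-conic bundles,
computer searches through baskets, and the results of
\cite{Pr07,Pr10,Pr13} on $\Q$-Fano $3$-folds of large degree or index.
The proof below needs none of these, and does not use the minimal model
program. Torsion in $\Cl X$ requires no separate treatment. In later
work, Ducat \cite{Du} generalized the Main Example, and Prokhorov
\cite[Prop.~8.1]{Pr24} proved that $X$ is rational if $\dim|A|\ge3$.

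Several of our ingredients are borrowed. That a non-Gorenstein point
forces $|A|$ to be singular is also the starting point of \cite{PR},
following \cite{Al}. The impossibility of splitting a member of $|A|$ is
used in \cite[\S4]{PR}. The passage from sectional genus zero to minimal
degree in Lemma~\ref{l!min} is a standard argument of adjunction theory;
see Fujita \cite{Fu}, H\"oring \cite{Ho} and Andreatta
\cite[Cor.~6.1]{An} for much more general statements.
Lemma~\ref{l!NF}(i) is a form of the Noether--Fano inequality.

\section{The method}\label{s!meth}

Throughout Sections~\ref{s!meth}--\ref{s!pf2}, $X$ and $A$ are as in
Main Theorem~\ref{th!m}, and we assume that $n:=\dim|A|\ge4$. For a Weil
divisor $D$ on $X$, define $\de(D)\in\Q$ by $D\qq\de(D)A$.

\begin{lem}\label{l!prime}
The number $\de(D)$ is always an integer. Every member of $|A|$ is a
prime divisor.
\end{lem}

\begin{proof}
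If $\de(D)$ has denominator $b$ in lowest terms, then some integral
combination $D'$ of $D$ and $A$ has $\de(D')=1/b$. Thus $-K_X\qq2bD'$,
and $\qQ(X)=2$ gives $b=1$. Hence $\de\ge1$ on every prime divisor, and
the second assertion follows from $\de(A)=1$.
\end{proof}

\subsection{Notation}
By Lemma~\ref{l!prime}, $|A|$ has no fixed part. Let
$\fie\colon X\broken\PP^n$ be the map it defines, and $V$ the closure of
the image. Choose a smooth projective $W$ with morphisms
\[
X\xleftarrow{\ p\ }W\xrightarrow{\ \psi\ }V\subset\PP^n,
\]
where $p$ is birational and $\psi=\fie\circ p$. We are free to replace
$W$ by a higher model. Write $H$ for the hyperplane class and
$M=\psi^*H$. The members of $|A|$ are the images of the hyperplane
sections of $V$ under $p_*\psi^*$. Since $|A|$ is complete,
$h^0(W,M)=n+1$. Terminal singularities are rational, so Kawamata--Viehweg
vanishing on $X$ gives $H^i(W,\Oh_W)=0$ for $i>0$.

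\begin{lem}\label{l!adj}
$H^0(W,K_W+2M)=0$.
\end{lem}

\begin{proof}
Let $P\in X$ be a point of index $r>1$. By Theorem~\ref{th!Ka}(ii), we
may assume that one of the $p$-exceptional divisors $Z_i$, say $Z_1$, has
centre $P$ and discrepancy $1/r$. Take a general $S\in|M|$, set $D=p_*S$,
and choose the canonical divisor $K_X=-2D$. Write
$K_W=p^*K_X+\sum a_iZ_i$ and $p^*D=S+\sum m_iZ_i$, so that
\[
K_W+2S=\sum(a_i-2m_i)Z_i.
\]
The divisor $D$ is not Cartier at $P$, so it passes through $P$. Since
$rD$ is Cartier at $P$, we get $m_1\ge1/r$, and $a_1-2m_1<0$. A section
of $\Oh_W(K_W+2S)$ is therefore a rational function that has no poles on
$X$ and vanishes along $Z_1$. It must be zero.
\end{proof}

\section{Proof of the bound}\label{s!pf1}

\begin{lem}\label{l!dim}
$\dim V=3$.
\end{lem}

\begin{proof}
Suppose that $\dim V\le2$. Let $T\to V$ be a resolution; we may assume
that $\psi$ factors through $\tau\colon W\to T$. Let $C\subset X$ be the
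intersection of two general very ample divisors. Then $p$ is an
isomorphism over a neighbourhood of $C$, so we can view $C$ as a curve on
$W$. The class $N:=\tau_*C/(A\cdot C)$ satisfies
\[
N\cdot D=\de(p_*\tau^*D)\in\Z\quad\text{for every divisor $D$ on $T$},
\qquad\text{and}\qquad N\cdot H=1.
\]
If $T$ is a curve, this says that $\deg V$ divides $1$.

Let $T$ be a surface. It has no nonzero holomorphic $2$-form, because $W$
has none. Hence $\Num T$ equals $H^2(T,\Z)$ modulo torsion, which is
unimodular by Poincar\'e duality. It follows that $N\in\Num T$, so
$N^2\in\Z$. Through a general point of $X$ we can pass two curves $C$ as
above whose images in $T$ are distinct irreducible curves. These images
meet, so $N^2\ge1$. Now the Hodge index theorem gives
\[
\deg V=H^2\le H^2N^2\le(H\cdot N)^2=1.
\]
In both cases $V$ is a linear space spanning $\PP^n$. Thus $n\le2$, a
contradiction.
\end{proof}

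\begin{lem}\label{l!min}
The map $\fie\colon X\broken V$ is birational, and $\deg V=n-2$.
\end{lem}

\begin{proof}
By Lemma~\ref{l!dim}, $M$ is nef and big, so $H^i(W,-M)=0$ for $i<3$.
Also $H^3(W,-2M)=0$ by Lemma~\ref{l!adj} and Serre duality. Two general
members of $|M|$ meet in a smooth irreducible curve $C$, with Koszul
resolution
\begin{equation}\label{eq!Kos}
0\to\Oh_W(-2M)\to\Oh_W(-M)^{\oplus2}\to\sI_C\to0.
\end{equation}
This gives $H^2(\sI_C)=0$. Hence $H^1(\Oh_C)=0$, that is, $C\iso\PP^1$.
Twisting \eqref{eq!Kos} by $M$ gives $h^0(\sI_C(M))=2$ and
$H^1(\sI_C(M))=0$. Therefore
\[
n+1=h^0(W,M)=2+h^0(C,M_{|C})=M^3+3.
\]
Thus $\deg\psi\cdot\deg V=M^3=n-2$, whereas $\deg V\ge n-2$ by
Theorem~\ref{th!min}.
\end{proof}

\begin{prop}\label{p!Q}
We have $n=4$, and $V$ is a smooth quadric.
\end{prop}

\begin{proof}
Otherwise $V$ lies on a nonzero quadric $l_1l_2-l_3l_4$ with the $l_i$
linear. For $n\ge5$ this follows from Theorem~\ref{th!min}, and for $n=4$
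it holds because a singular quadric in $\PP^4$ has rank $\le4$. This
quadric is irreducible, since $V$ lies in no hyperplane. In particular,
each $l_i$ is nonzero and defines a member $D_i\in|A|$, and
$D_1+D_2=D_3+D_4$. By Lemma~\ref{l!prime}, $D_1$ equals $D_3$ or $D_4$.
Then $l_1$ is proportional to $l_3$ or $l_4$, so the quadric is
reducible, a contradiction.
\end{proof}

This proves that $\dim|A|\le4$.

\section{Conclusion of the proof of Main Theorem \ref{th!m}}\label{s!pf2}

We now have a birational map $\fie\colon X\broken Q$ to a smooth quadric
in $\PP^4$, and we use it to identify the function fields.

\begin{lem}\label{l!F}
The map $\fie$ contracts exactly one prime divisor $F$. We have
$F\in|A|$, and $\ord_F=\mult_\Ga$ for an irreducible curve
$\Ga\subset Q$.
\end{lem}

\begin{proof}
Write $K_W=\psi^*K_Q+R$, where $R$ is the sum of all the
$\psi$-exceptional divisors, with their discrepancies as positive
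coefficients. Then $F:=p_*R\sim-2A+3A=A$, so $F$ is prime by
Lemma~\ref{l!prime}. Thus $F$ is the only divisor contracted by $\fie$,
and its discrepancy over $Q$ is $1$.

A divisor centred at a point of $Q$ has discrepancy $\ge2$. So does a
divisor centred on a curve $\Ga$, unless it is the one obtained by
blowing up the generic point of $\Ga$. The last assertion follows.
\end{proof}

\subsection{Notation}
Let $x$ be the linear form corresponding to $F\in|A|$. Then
$E_0:=Q\cap(x=0)$ is a smooth quadric surface or an ordinary quadric
cone. Let $E\subset W$ be its birational transform. The equality
$p_*\psi^*E_0=F$ says that $E$ is $p$-exceptional, and that
$\Ga\subset E_0$ with $\mult_\Ga x=1$.

By a {\em form} of degree $d$ we mean an element of $H^0(Q,\Oh_Q(d))$.
Every effective divisor on $Q$ is cut out by a form. If $G$ is a nonzero
form of degree $d$ and $\mu=\mult_\Ga G$, then
\begin{equation}\label{eq!div}
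\dv_X(G/x^d)=G_X-(d-\mu)F,
\end{equation}
where $G_X\ge0$ is the birational transform of the divisor $(G=0)$ and
does not contain $F$. If $x\nmid G$, then $G$ cuts out on $E_0$ a divisor
of degree $2d$ containing $\mu\Ga$, so
\begin{equation}\label{eq!deg}
\mu\deg\Ga\le2d.
\end{equation}

\begin{lem}\label{l!ring}
For $k\ge0$, the space $H^0(X,kF)$ consists of the functions $G/x^d$,
where $G$ is a form of any degree $d$ with $\mult_\Ga G\ge d-k$.
\end{lem}

\begin{proof}
Suppose that $\fie^{-1}$ contracts a prime divisor $(G=0)$. Then $G_X=0$,
so \eqref{eq!div} forces $G/x^d$ to be constant, and the divisor is
$E_0$. Together with Lemma~\ref{l!F}, this shows that the prime divisors
of the normal varieties $X\setminus F$ and $Q\setminus E_0$ define the
same valuations. The two varieties therefore have the same regular
functions, namely the $G/x^d$. Now apply \eqref{eq!div}.
\end{proof}

\begin{lem}\label{l!NF}
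\leavevmode
\begin{enumerate}
\item[(i)] There is a form $G$ with $x\nmid G$ and
$3\mult_\Ga G>\deg G$.
\item[(ii)] Every form of degree $2$ vanishing on $\Ga$ is divisible by
$x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a rational $3$-form whose divisor on $Q$ is $-3E_0$. Its divisor
on $X$ is $p_*(R-3\psi^*E_0)=-2F$. So if $e$ is the coefficient of $E$ in
$p^*F$, the discrepancy of $E$ over $X$ is $2e-3$. As $X$ is terminal,
$e>3/2$.

Choose a prime divisor on $X$ that is distinct from $F$ and does not
contain $p(E)$. It equals $G_X$ for a form $G$ of degree $d>0$ with
$x\nmid G$. Pulling \eqref{eq!div} back to $W$ and comparing coefficients
of $E$ gives $d=(d-\mu)e$. Hence $\mu/d=1-1/e>1/3$.

(ii) For such a form $G$, we have $G/x^2\in H^0(X,F)$ by \eqref{eq!div}.
This space has dimension $5$, so it consists of the functions $l/x$ with
$l$ linear.
\end{proof}

\begin{lem}\label{l!Ga}
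The surface $E_0$ is a cone, and $\Ga$ is a quintic as in \eqref{eq!ga}.
\end{lem}

\begin{proof}
Take $G$ as in Lemma~\ref{l!NF}(i), so that $3\mu>d$. Then
\eqref{eq!deg} gives $\deg\Ga\le5$. Let $\ell$ be a general line of a
ruling of $E_0$. The form $G$ has multiplicity $\ge\mu$ at every point of
$\Ga$, and $G_{|\ell}$ is nonzero of degree $d<3\mu$. Hence
\begin{equation}\label{eq!tri}
\text{$\ell$ meets $\Ga$ in at most two distinct points.}
\end{equation}

If $E_0\iso\PP^1\times\PP^1$, then by \eqref{eq!tri} $\Ga$ is contained
in a divisor of bidegree $(2,2)$. This contradicts Lemma~\ref{l!NF}(ii).

So $E_0$ is a cone, and we can choose coordinates as in \ref{ss!MEx},
with $x=x_4$. The curve $\Ga$ is defined by an irreducible polynomial
$\ga(u_1,u_2,v)$ of weighted degree $\deg\Ga$. Every polynomial of
weighted degree $4$ is the restriction of a quadric, so
Lemma~\ref{l!NF}(ii) excludes $\deg\Ga\le4$. Thus $\deg\Ga=5$ and
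\[
\ga=v^2\la_1+v\al_3+\be_5,
\]
where $\la_1,\al_3,\be_5$ are homogeneous in $u_1,u_2$ of degrees
$1,3,5$. In particular, $\Ga$ contains the vertex $P_0$. If $\la_1\ne0$,
then $\ell$ meets $\Ga$ at $P_0$ and at two more points, which are
distinct because $\ga$ is irreducible. This contradicts \eqref{eq!tri}.
Hence $\la_1=0$, and $\al_3,\be_5$ are coprime by irreducibility.
\end{proof}

\subsection{Recovering $X$}
We claim that for all $k\ge0$,
\begin{equation}\label{eq!3F}
H^0(X,3kF)=x^{-5k}\cdot H^0\bigl(Q,\sI_\Ga^{[2k]}(5k)\bigr).
\end{equation}
By Lemma~\ref{l!ring}, it is enough to show that every nonzero element of
$H^0(X,3kF)$ can be written with denominator $x^{5k}$. Write it as
$G/x^d$ with $x\nmid G$. Then $d-\mu\le3k$, and $5\mu\le2d$ by
\eqref{eq!deg}. So $3d\le5(d-\mu)\le15k$, that is, $d\le5k$, as required.

Since $F$ is ample, $X=\Proj\bigoplus_kH^0(X,3kF)$. Comparing
\eqref{eq!3F} with \eqref{eq!XGa} gives $X\iso X_\Ga$, and Main
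Theorem~\ref{th!m} is proved. \qed

\section{The example}\label{s!ex}

Here $\Ga$ is any curve \eqref{eq!ga}. We check that $X_\Ga$ arises as
described in \ref{ss!MEx}, and that it attains the bound. The results of
this section, and the forms $f_1,f_2,h$ below, are due to Prokhorov and
Reid \cite[\S6]{PR}, who acknowledge the help of Ducat.

\subsection{Symbolic blowup}
Write $\ga=b_1u_1^3+b_2u_1^2u_2-a_2u_1u_2^2-a_3u_2^3$, with $a_i,b_i$
linear in $x_0,\dots,x_3$. Set $a=a_2x_2+a_3x_3$, $b=b_1x_1+b_2x_2$, and
\begin{equation}\label{eq!h}
f_1=bx_2-ax_3,\qquad f_2=ax_2-bx_1,\qquad
h=\frac{a_3b_1(x_1x_3-x_2^2)^2-f_1f_2}{x_2}.
\end{equation}
The numerator vanishes when $x_2=0$, so $h$ is a quintic polynomial. On
$E_0$ we have $f_1=u_2\ga$, $f_2=-u_1\ga$ and $h=\ga^2$. Since $x_2$ does
not vanish identically on $\Ga$, \eqref{eq!h} gives $\mult_\Ga h\ge2$.
Hence for $k\ge1$ and all $d$, restriction to $E_0$ gives an exact
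sequence
\begin{equation}\label{eq!res}
0\to H^0\bigl(\sI_\Ga^{[k-1]}(d-1)\bigr)\xrightarrow{\ x_4\ }
H^0\bigl(\sI_\Ga^{[k]}(d)\bigr)\to
\ga^k\cdot\C[u_1,u_2,v]_{2d-5k}\to0.
\end{equation}
Indeed, the last term is spanned by restrictions of multiples of
$h^{k/2}$ if $k$ is even, and of the $f_ih^{(k-1)/2}$ if $k$ is odd.

By induction on $k$, the algebra $\bigoplus\sI_\Ga^{[k]}$ is generated by
$x_4,f_1,f_2$ in degree $1$ and $h$ in degree $2$. The same induction
gives bases for the graded pieces in \eqref{eq!XGa} that depend
polynomially on $\ga$. Thus the $X_\Ga$ form a flat family over an
irreducible base.

Let $\pi\colon X_1=\Proj_Q\bigoplus\sI_\Ga^{[k]}\to Q$ and $B=\pi^*H$.
The algebra is defined by a valuation, so $X_1$ is normal. By
\eqref{eq!res}, the zero locus of the degree $1$ generator $x_4$ is
$E_1=\Proj_{E_0}\bigoplus\Oh_{E_0}(-k\Ga)$. This is isomorphic to $E_0$
because $2\Ga$ is Cartier on $E_0$, and the generator $h$ vanishes
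nowhere on it. As $E_1$ is relatively ample and meets each fibre of $\pi$
in at most one point, the fibres have dimension $\le1$. So $\pi$ has just
one exceptional divisor $F_1$, that of the ordinary blowup of $\Ga$ away
from $P_0$. The relatively ample invertible sheaf $\Oh_{X_1}(2)$ equals
$\Oh_{X_1}(-2F_1)$. Thus $X_1$ is $\Q$-factorial, with
\begin{equation}\label{eq!X1}
\Cl X_1=\Z B\oplus\Z F_1,\qquad B\sim E_1+F_1,\qquad
K_{X_1}=\pi^*K_Q+F_1\sim-2B-E_1.
\end{equation}

\begin{prop}
The system $|5B-2F_1|$ is free and defines a morphism
$\sigma\colon X_1\to X_\Ga$ that contracts $E_1$ to a point and is an
isomorphism elsewhere. The variety $X_\Ga$ satisfies the hypotheses of
Main Theorem~\ref{th!m}, with $\Cl X_\Ga=\Z A$ and $\dim|A|=4$.
\end{prop}

\begin{proof}
Set $L=5B-2F_1\sim3B+2E_1$. The second expression shows that $|L|$ has no
base points outside $E_1$, and that $L$ is positive on every curve not
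contained in $E_1$. The section $h$ of $L$ vanishes nowhere on $E_1$.
Since $H^0(X_1,kL)=H^0(Q,\sI_\Ga^{[2k]}(5k))$, the first assertion
follows.

By \eqref{eq!X1}, $\Cl X_\Ga$ is freely generated by $A:=\sigma_*B$, and
$3A\sim\sigma_*L$ is an ample Cartier divisor. Moreover,
\[
-K_{X_\Ga}\sim2A\qquad\text{and}\qquad
K_{X_1}=\sigma^*K_{X_\Ga}+\tfrac13E_1.
\]
In particular, $K_{X_\Ga}$ is not Cartier. It remains to prove that $X_1$
is terminal. Then so is $X_\Ga$, and $\dim|A|\ge\dim|B|=4$ is an equality
by the Main Theorem.

As $\Ga\setminus P_0$ is smooth, we need only consider a divisorial
valuation $w$ centred at $P_0\in Q$. Its discrepancies satisfy
\[
a(w,X_1)=a(w,Q)-w(F_1),\qquad\text{with}\quad
w(F_1)\le\min\{w(x_4),\tfrac12w(h)\}.
\]
Let $Q'\to Q$ be the blowup of $P_0$, with exceptional plane $\Pi$, and
let $E_0'\subset Q'$ be the birational transform of $E_0$, a smooth
surface. Then
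\[
a(w,Q)=2w(\Pi)+a(w,Q')\qquad\text{and}\qquad w(x_4)=2w(\Pi)+w(E_0').
\]
If the centre of $w$ on $Q'$ is a point, or a curve not in $E_0'$, then
$a(w,Q')>w(E_0')$, so $a(w,X_1)>0$. Otherwise the centre is $\Pi$ or the
conic $\Pi\cap E_0'$. By \eqref{eq!h}, $h\in(x_1,x_2,x_3)^3$, and its
cubic part restricts to $\al_3^2\ne0$ on the conic. Hence
$w(h)=3w(\Pi)$, and $a(w,X_1)\ge\frac12w(\Pi)>0$.
\end{proof}

\begin{thebibliography}{Ka93}

\bibitem[Al]{Al} V. Alexeev, General elephants of $\Q$-Fano 3-folds,
Compositio Math. {\bf91} (1994), 91--116.

\bibitem[An]{An} M. Andreatta, Minimal Model Program with scaling and
adjunction theory, arXiv:1107.4878.

\bibitem[Du]{Du} T. Ducat, Constructing $\Q$-Fano 3-folds \`a la
Prokhorov \& Reid, arXiv:1610.01773.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, On varieties of minimal
degree (a centennial account), in Algebraic geometry, Bowdoin 1985, Proc.
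Sympos. Pure Math. {\bf46}, Part 1, Amer. Math. Soc., 1987, 3--13.

\bibitem[Fu]{Fu} T. Fujita, Remarks on quasi-polarized varieties, Nagoya
Math. J. {\bf115} (1989), 105--123.

\bibitem[H\"o]{Ho} A. H\"oring, The sectional genus of quasi-polarised
varieties, Arch. Math. {\bf95} (2010), 125--133.

\bibitem[Ka88]{Ka88} Y. Kawamata, Crepant blowing-up of 3-dimensional
canonical singularities and its application to degenerations of surfaces,
Ann. of Math. {\bf127} (1988), 93--163.

\bibitem[Ka93]{Ka93} Y. Kawamata, The minimal discrepancy coefficients of
terminal singularities in dimension 3, appendix to V.~V. Shokurov, 3-fold
log flips, Russian Acad. Sci. Izv. Math. {\bf40} (1993), 95--202.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, Birational geometry of
algebraic varieties, Cambridge Univ. Press, 1998.

\bibitem[Pr07]{Pr07} Yu. Prokhorov, The degree of $\Q$-Fano threefolds,
Sb. Math. {\bf198} (2007), 1683--1702.

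\bibitem[Pr10]{Pr10} Yu. Prokhorov, $\Q$-Fano threefolds of large Fano
index, I, Doc. Math. {\bf15} (2010), 843--872.

\bibitem[Pr13]{Pr13} Yu. Prokhorov, Fano threefolds of large Fano index
and large degree, Sb. Math. {\bf204} (2013); arXiv:1010.3404.

\bibitem[Pr24]{Pr24} Yu. Prokhorov, On the birational geometry of
$\Q$-Fano threefolds of large Fano index, I, arXiv:2403.18389.

\bibitem[PR]{PR} Yu. Prokhorov and M. Reid, On $\Q$-Fano 3-folds of Fano
index 2, in Minimal models and extremal rays (Kyoto, 2011), Adv. Stud.
Pure Math. {\bf70}, Math. Soc. Japan, 2016, 397--420; arXiv:1203.0852.

\end{thebibliography}

\end{document}
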